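\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hall rays for continuous functions]{Hall rays for continuous functions on Riemann surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigiani, Marchese and Ulcigrai proved that the Lagrange spectrum at a cusp of a finite area hyperbolic surface contains a half-line, and that this remains true when the height is replaced by a proper function close to it in the Lipschitz norm.
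We give a short proof of both results, which shows that closeness to the height is unnecessary: the Lagrange spectrum of every continuous function on the surface that is unbounded above contains a half-line.
The proof uses neither symbolic coding nor sums of Cantor sets.
We slide a semicircle under a superlevel set of the function until its two ends stay in a fixed compact part of the surface, and then follow longer and longer pieces of it with a single geodesic.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrange spectrum records how far the geodesics of a surface go, asymptotically, into its cusps. A half-line contained in such a spectrum is called a \emph{Hall ray}. For hyperbolic surfaces of finite area, the existence of Hall rays and their persistence under perturbation are due to Artigiani, Marchese and Ulcigrai~\cite{AMU}. We recall their theorems in Sections~\ref{sec:diophantine} and~\ref{sec:dynamical}. We deduce them from a more general statement, Theorem~\ref{thm:main}, whose proof needs only textbook facts on Fuchsian groups.

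\subsection{The classical Hall ray}
The classical Lagrange spectrum is the set of values
\[
	L(\alpha)=\limsup_{q\to+\infty}\frac{1}{q\dist(q\alpha,\ZZ)},
\]
where $q$ runs over the positive integers and $\alpha$ is irrational. Hall~\cite{Hall} found a half-line in it by showing that the sum of two Cantor sets of continued fractions with bounded entries contains an interval. Geometrically, $L(\alpha)$ is twice the $\limsup$ of the height along a geodesic of the modular surface. Taking the supremum along the geodesic instead gives the \emph{Markoff spectrum}. The book~\cite{CF} treats both.

\subsection{Earlier work on Hall rays}
Schmidt and Sheingorn~\cite{SS} showed that the Markoff spectrum at any cusp of a finite area hyperbolic surface contains a half-line. Parkkonen and Paulin~\cite{PP} obtained Hall rays in both spectra for non compact finite volume manifolds of curvature at most $-1$ and dimension at least $3$. For negatively curved surfaces with typical metrics and a large class of functions, Roma\~na and Moreira~\cite{RM} proved that the spectra have non empty interior. Artigiani, Marchese and Ulcigrai treated Lagrange spectra of Veech surfaces in~\cite{AMUVeech} and of hyperbolic surfaces in~\cite{AMU}. The proof in~\cite{AMU} combines the Bowen--Series coding, distortion estimates for Cantor sets in the boundary and a nonlinear version of Hall's theorem on sums.

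More recently, Cheung, Wang and Zhang~\cite{CWZ} found a Hall ray for every non negative proper continuous function on $\SL(3,\RR)/\SL(3,\ZZ)$, along the diagonal flow of simultaneous approximation. Their method relies on elliptic elements in the $\SL(2,\RR)$ that commutes with this flow. Wei and Yang~\cite{WY} obtained Hall rays for weighted simultaneous approximation in every dimension $d\geq2$.

\subsection{Hall rays for approximation by cusps}\label{sec:diophantine}
Throughout the paper, $G\subset\PSL(2,\RR)$ is a non uniform lattice acting on the upper half-plane $\HH$, and $X=G\backslash\HH$. Elliptic elements are allowed. The \emph{cusps} of $G$ are its parabolic fixed points in $\partial\HH=\RR\cup\{\infty\}$.

Suppose that $\infty$ is a cusp, and write $c(g)$ for the lower left entry of $g\in G$. For $\alpha\in\RR$, let $L_G(\alpha)$ be the supremum of the $k>0$ such that
\begin{equation}\label{eq:approx}
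	|\alpha-g\infty|<\frac{1}{k\,c(g)^2}
\end{equation}
holds for infinitely many distinct points $g\infty\in\RR$. Let $\cL(G,\infty)$ be the set of values of $L_G$.

\begin{thm}[Hall ray at a cusp, {\cite[Theorem 1.4]{AMU}}]\label{thm:cusp}
If $\infty$ is a cusp of $G$, then $\cL(G,\infty)$ contains $[L_0,+\infty]$ for some $L_0\in\RR$.
\end{thm}

The spectrum at any other cusp is defined by conjugating that cusp to $\infty$, so it contains a Hall ray too.

\subsection{Hall rays for perturbations of the height}\label{sec:dynamical}
We identify functions on $X$ with $G$-invariant functions on $\HH$. For such a function $h$ and a geodesic $\gamma\colon\RR\to\HH$, always parametrized by arc length, put
\[
	L(h,\gamma):=\limsup_{t\to+\infty}h(\gamma(t)).
\]
The \emph{dynamical Lagrange spectrum} $\cL(X,h)$ is the set of these values as $\gamma$ varies. The main theorem of~\cite{AMU} is the following. In it, the Lipschitz norm is the sum of the uniform norm and the Euclidean Lipschitz constant.

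\begin{thm}[Persistent Hall ray, {\cite[Theorem 1.8]{AMU}}]\label{thm:perturbation}
Suppose that $\infty$ is a cusp of $G$. There is $\delta_G>0$ with the following property. If $h\colon X\to\RR_+$ is continuous and proper, and $h-\Im$ has Lipschitz norm less than $\delta_G$ on some half-plane $\{\Im z>l_0\}$, then $\cL(X,h)$ contains a Hall ray.
\end{thm}

\subsection{Hall rays for all continuous functions}
If $\cL(X,h)$ contains a Hall ray, then $h$ is unbounded above. We prove that for continuous functions the converse holds.

\begin{thm}[Hall ray for continuous functions]\label{thm:main}
Let $h\colon X\to\RR$ be continuous and unbounded above. Then there is $L_0\in\RR$ such that
\[
	[L_0,+\infty]\subset\cL(X,h).
\]
If $\infty$ is a cusp and $h$ is unbounded above on $\{\Im z>1\}$, then every $L\in[L_0,+\infty]$ equals $\limsup_{y\to0^+}h(\xi+iy)$ for some $\xi\in\RR$ which is not a cusp.
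\end{thm}

A proper function $X\to\RR_+$ is unbounded, because $X$ is not compact. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:perturbation}, and shows that its Lipschitz hypothesis can be dropped. Applied to the maximum of the Busemann functions of the ends of $X$, it also gives \cite[Theorem 1.7]{AMU}.

\subsection{The ideas in the proof and their origin}
Fix a large $L$, and consider the part of $\{h\geq L\}$ that lies high in the cusp at $\infty$. Around each $x\in\RR$, inflate a semicircle until it first touches this set, and call its radius $r(x)$. The maximum of $h$ on the upper part of the semicircle is then exactly $L$. Since the set is periodic and high, the contact occurs almost vertically above $x$. This makes $r$ a $\frac12$-Lipschitz function, however irregular $h$ may be. The endpoints $x\pm r(x)$ are therefore bi-Lipschitz in $x$, and a choice of nested intervals makes both badly approximable by cusps, with a constant independent of $L$. This realizes $L$ as a maximum along a geodesic. To realize it as a $\limsup$, we place translates of longer and longer pieces of this geodesic one below the other, so that they stay close to a vertical line.

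Several of these ideas are borrowed. Sliding a geodesic of given height until its other excursions are low is the strategy of Schmidt and Sheingorn~\cite{SS}. Prescribing one penetration while avoiding a family of shrunken horoballs is the theme of~\cite{PP}. The nested intervals of Lemma~\ref{lem:avoid} are the usual argument from Schmidt's game~\cite{Schmidt}, which was applied to bounded geodesics by Dani~\cite{Dani} and McMullen~\cite{McMullen}. Concatenating longer and longer central pieces is the classical way to produce Lagrange values, and is done symbolically in~\cite{AMU}. Our version of it is a shadowing argument of a standard kind; compare Maucourant's use of the closing lemma~\cite{Maucourant}. What we add is the Lipschitz estimate for touching semicircles (Lemma~\ref{lem:radius}), which lets these tools work for an arbitrary continuous function. We do not try to optimize $L_0$.

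\subsection*{Structure of the paper}
Section~\ref{sec:background} lists the standard facts that we use. In Section~\ref{sec:maximum} we construct a geodesic with prescribed maximum, and in Section~\ref{sec:limsup} we turn the maximum into a $\limsup$. Theorems~\ref{thm:main} and~\ref{thm:cusp} are proved in Section~\ref{sec:proofs}.

\section{Horodisks at the cusps}\label{sec:background}

In this section we recall some background and fix a normalization. We write $d$ for the hyperbolic distance, $\dist$ for the Euclidean distance, and $[a,b]$ for the geodesic segment between $a,b\in\HH$.

\subsection{Standard facts}
Let $P$ be the set of cusps of $G$. The following properties of non uniform lattices can be found in \cite{Beardon,Katok}.
\begin{enumerate}
\item[(F1)] $P$ is a finite, non empty union of $G$-orbits. If $\infty\in P$, its stabilizer is generated by a translation $z\mapsto z+\mu$ with $\mu>0$.
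\item[(F2)] There are pairwise disjoint open horodisks $B_p$, one based at each $p\in P$, such that $gB_p=B_{gp}$ for all $g\in G$. For any such family, $\HH\setminus\bigcup_pB_p$ has compact image in $X$.
\item[(F3)] The $G$-orbit of any point of $\HH\cup\partial\HH$ accumulates at every point of $\partial\HH$.
\end{enumerate}
We also use two elementary properties of a geodesic $\gamma$ in $\HH$.
\begin{enumerate}
\item[(F4)] For every $R>0$, the closed $R$-neighborhood of $\gamma$ is convex.
\item[(F5)] If $a_n\to\gamma(-\infty)$ and $b_n\to\gamma(+\infty)$, then $[a_n,b_n]$ converges to $\gamma$. That is, each point of $\gamma$ is the limit of a sequence $u_n\in[a_n,b_n]$, and every accumulation point in $\HH$ of any sequence $u_n\in[a_n,b_n]$ lies on $\gamma$.
\end{enumerate}

\subsection{Normalization}\label{sec:normalization}
Fix a family of horodisks as in (F2). In Sections~\ref{sec:maximum} and~\ref{sec:limsup} we assume that
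\begin{equation}\label{eq:normalization}
	\infty\in P\qquad\text{and}\qquad B_\infty=\{\Im z>1\}.
\end{equation}
For $p\in P\cap\RR$, let $s_p$ be the Euclidean diameter of $B_p$. The horodisks are disjoint, so Pythagoras' theorem gives
\begin{equation}\label{eq:separation}
	s_p\leq1\qquad\text{and}\qquad|p-q|^2\geq s_ps_q\quad\text{for }p\neq q.
\end{equation}
Shrink every $B_p$ by the hyperbolic distance $\log200$, and call the resulting open horodisk $B'_p$. Thus $B'_\infty=\{\Im z>200\}$, and $B'_p$ has diameter $s_p/200$ for $p\neq\infty$. By (F2), the closed $G$-invariant set
\[
	Y:=\HH\setminus\bigcup_{p\in P}B'_p
\]
has compact image in $X$.

\section{Geodesics with a prescribed maximum}\label{sec:maximum}

In this section we show that every large number is the maximum of $h$ along a geodesic whose two ends stay in $Y$.

\subsection{Semicircles touching a periodic set}
The distance to a set is always $1$-Lipschitz. Periodicity improves the constant.

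\begin{lemma}\label{lem:radius}
Let $E\subset\{\Im z\geq\mu\}$ be a non empty set with $E+\mu=E$. Then $r(x):=\dist(x,E)$ is a $\frac12$-Lipschitz function of $x\in\RR$.
\end{lemma}

\begin{proof}
The function $r$ is the infimum, over $u+iv\in E$, of the functions
\[
	x\mapsto\dist(x,u+iv+\mu\ZZ)=\sqrt{\dist(x,u+\mu\ZZ)^2+v^2}.
\]
Each of them is continuous and piecewise smooth, with derivative at most $(\mu/2)/v\leq\frac12$ in absolute value.
\end{proof}

\subsection{Keeping both endpoints away from the cusps}
The constant in the next Lemma does not depend on the function $r$.

\begin{lemma}\label{lem:avoid}
If $r\colon\RR\to\RR$ is $\frac12$-Lipschitz, there is $x\in\RR$ such that, for both signs,
\begin{equation}\label{eq:avoid}
	|x\pm r(x)-p|\geq\frac{s_p}{200}\qquad\text{for all }p\in P\cap\RR.
\end{equation}
\end{lemma}

\begin{proof}
The maps $f_\pm(x):=x\pm r(x)$ satisfy
\[
	\tfrac12|x-x'|\leq|f_\pm(x)-f_\pm(x')|\leq\tfrac32|x-x'|.
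\]
For $n\geq0$ put
\begin{align*}
	P_n&:=\{p\in P\cap\RR:\ 5^{-n-1}<s_p\leq5^{-n}\},\\
	A_n^\pm&:=\{x\in\RR:\ |f_\pm(x)-p|<5^{-n}/200\text{ for some }p\in P_n\}.
\end{align*}
By~\eqref{eq:separation}, the sets $P_n$ cover $P\cap\RR$, and distinct points of $P_n$ are more than $5^{-n-1}$ apart. It suffices to find a point outside all the sets $A_n^\pm$. To do so, we construct closed intervals $I_0\supset I_1\supset\cdots$ with $|I_n|=5^{-n}/10$, such that $I_{n+1}$ misses $A_n^+\cup A_n^-$.

Choose any $I_0$ of length $1/10$, and suppose that $I_n$ is given. Let $x,x'\in I_n\cap A_n^+$, and let $p,p'\in P_n$ be corresponding cusps. Then
\[
	|p-p'|<\frac32\cdot\frac{5^{-n}}{10}+2\cdot\frac{5^{-n}}{200}<5^{-n-1},
\]
so $p=p'$. It follows that
\[
	|x-x'|\leq2|f_+(x)-f_+(x')|<4\cdot\frac{5^{-n}}{200}=\frac{|I_n|}{5}.
\]
Hence, if we cut $I_n$ into five equal closed intervals, $A_n^+$ meets at most two of them. The same holds for $A_n^-$. At least one interval is left, and we take it as $I_{n+1}$. The common point of the $I_n$ satisfies~\eqref{eq:avoid}.
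\end{proof}

\subsection{One excursion of prescribed depth}
We now apply the two Lemmas to a superlevel set of $h$.

\begin{prop}\label{prop:maximum}
Let $h\colon X\to\RR$ be continuous and unbounded above on $B_\infty$. For every sufficiently large $L\in\RR$ there is a geodesic $\gamma$ such that
\begin{equation}\label{eq:model}
	\max_{t\in\RR}h(\gamma(t))=L
	\qquad\text{and}\qquad
	\gamma(t)\in Y\ \text{ for all large }|t|.
\end{equation}
\end{prop}

\begin{proof}
The set $Y\cup\{1\leq\Im z\leq200+\mu\}$ has compact image in $X$. Let $L$ be larger than the maximum of $h$ on it. Then
\[
	E:=\{z:\ \Im z\geq200,\ h(z)\geq L\}
\]
is non empty, closed in $\CC$, contained in $\{\Im z>200+\mu\}$, and satisfies $E+\mu=E$. By Lemmas~\ref{lem:radius} and~\ref{lem:avoid}, there is $x\in\RR$ satisfying~\eqref{eq:avoid} with $r(x)=\dist(x,E)$. Let $\gamma$ be the semicircle with center $x$ and radius $r(x)$.

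The Euclidean distance from a cusp $p\in\RR$ to $\gamma$ is the distance from $p$ to the nearer endpoint of $\gamma$, so it is at least $s_p/200$. Hence $\gamma$ misses $B'_p$. All points of $\gamma$ outside $B'_\infty$ therefore lie in $Y$, where $h<L$. In particular $\gamma(t)\in Y$ for large $|t|$.

The open half-disk bounded by $\gamma$ misses $E$, so $h<L$ on its intersection with $B'_\infty$. By continuity, $h\leq L$ on $\gamma\cap B'_\infty$. Finally, $\gamma$ passes through a point of $E$ nearest to $x$, and there $h\geq L$.
\end{proof}

\section{From a maximum to a Lagrange value}\label{sec:limsup}

In this section we build a vertical geodesic that follows longer and longer pieces of a geodesic satisfying~\eqref{eq:model}. The transitions between pieces will take place in a neighborhood of $Y$ that does not depend on $L$.

\subsection{Placing a segment below a point}
For $z\in\HH$, consider the half-disk
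\[
	D(z):=\bigl\{w\in\HH:\ |w-\Re z|<\tfrac12\Im z\bigr\}.
\]

\begin{lemma}\label{lem:place}
There is $C>0$ such that, for all $z,a\in Y$ and $b\in\HH$ with $d(a,b)\geq C$, some $g\in G$ satisfies
\[
	d(ga,z)\leq C\qquad\text{and}\qquad gb\in D(z).
\]
\end{lemma}

\begin{proof}
Suppose that for every $n\geq1$ there is a counterexample $(z_n,a_n,b_n)$ with $C=n$. It remains a counterexample if we move the pair $(a_n,b_n)$ by an element of $G$. As $Y$ has compact image in $X$, we may thus assume that, along a subsequence, $a_n\to a\in\HH$ and $b_n\to\eta\in\partial\HH$.

For the same reason there are $k_n\in G$ with $d(k_ni,z_n)$ bounded. The isometry $T_n(w):=\Re z_n+w\Im z_n$ maps $i$ to $z_n$ and $D(i)$ onto $D(z_n)$. The isometries $M_n:=T_n^{-1}k_n$ move $i$ a bounded distance, so along a further subsequence they converge to some $M\in\PSL(2,\RR)$.

By (F3), there is $g\in G$ with $Mg\eta\in(-\frac12,\frac12)$. Since $M_nga_n\to Mga$ and $M_ngb_n\to Mg\eta$, for large $n$ in the subsequence we have
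\[
	d(M_nga_n,i)\leq n\qquad\text{and}\qquad M_ngb_n\in D(i).
\]
Applying $T_n$, we get $d(k_nga_n,z_n)\leq n$ and $k_ngb_n\in D(z_n)$, a contradiction.
\end{proof}

\subsection{Following the excursion infinitely often}
Let $Y'$ be the closed $(C+1)$-neighborhood of $Y$ for the hyperbolic distance. It too has compact image in $X$.

\begin{prop}\label{prop:limsup}
Let $h\colon X\to\RR$ be continuous, let $L>\max_{Y'}h$, and let $\gamma$ be a geodesic satisfying~\eqref{eq:model}. Then there is $\xi\in\RR\setminus P$ such that
\[
	\limsup_{y\to0^+}h(\xi+iy)=L.
\]
\end{prop}

\begin{proof}
\emph{Step one: construction of $\xi$.}
Fix an integer $N\geq C$ such that $\gamma(t)\in Y$ for $|t|\geq N$, and any point $z_N\in Y$. For $n\geq N$, given $z_n\in Y$, Lemma~\ref{lem:place} provides $g_n\in G$ with
\begin{equation}\label{eq:chain}
	d\bigl(g_n\gamma(-n),z_n\bigr)\leq C
	\qquad\text{and}\qquad
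	z_{n+1}:=g_n\gamma(n)\in D(z_n).
\end{equation}
The point $z_{n+1}$ is again in $Y$, so the construction continues. Write $z_n=x_n+iy_n$. By the definition of $D(z_n)$,
\[
	y_{n+1}<\tfrac12y_n\qquad\text{and}\qquad|x_{n+1}-x_n|<\tfrac12y_n.
\]
Hence $y_n$ decreases to $0$, and $x_n$ converges to a point $\xi$ with $|\xi-x_n|\leq y_n$. The points $w_n:=\xi+iy_n$ thus satisfy $d(w_n,z_n)\leq1$. In particular $\xi\notin P$, because $d(p+iy,Y)\to\infty$ as $y\to0^+$ for every cusp $p\in\RR$.

\smallskip
\emph{Step two: computation of the $\limsup$.}
Put $S_n:=g_n^{-1}[w_n,w_{n+1}]$. The segments $[w_n,w_{n+1}]$ cover the vertical ray from $w_N$ to $\xi$, and $h$ is $G$-invariant. So it is enough to prove that $\max_{S_n}h\to L$.

By~\eqref{eq:chain}, the endpoints of $S_n$ are within distance $C+1$ of $\gamma(-n)$ and $\gamma(n)$ respectively. They therefore tend to the endpoints of $\gamma$, and $S_n$ converges to $\gamma$ by (F5). Since $h$ takes the value $L$ on $\gamma$, we get
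\[
	\liminf_{n\to\infty}\,\max_{S_n}h\geq L.
\]
By (F4), $S_n$ lies in the closed $(C+1)$-neighborhood of $\gamma$. This is contained in $Y'\cup K$, where $K$ is the closed $(C+1)$-neighborhood of $\gamma([-N,N])$, a compact subset of $\HH$. As $L>\max_{Y'}h$, for large $n$ the maximum of $h$ on $S_n$ is attained at a point $u_n\in K$. By (F5), all accumulation points of $(u_n)$ lie on $\gamma$, where $h\leq L$. Hence $\limsup_nh(u_n)\leq L$, as required.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to combine the two Propositions, to account for the value $+\infty$, and to translate the result into Diophantine terms.

\subsection{Hall ray for a continuous function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (F1) and (F2), $h$ is unbounded above on some horodisk $B_p$. After conjugating $G$, and transporting $h$ accordingly, we may assume that $p=\infty$ and that~\eqref{eq:normalization} holds. Under the hypothesis of the second assertion we can take $p=\infty$ from the start, since $h$ is bounded on every strip $\{l\leq\Im z\leq l'\}$ with $l>0$. The conjugation can then be taken to be a dilation, which preserves vertical geodesics. So it suffices to prove the second assertion assuming~\eqref{eq:normalization}.

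Propositions~\ref{prop:maximum} and~\ref{prop:limsup} realize every sufficiently large finite $L$. For $L=+\infty$, consider the open sets
\[
	U_n:=\{\xi\in\RR:\ h(\xi+iy)>n\text{ for some }0<y<1/n\},\qquad n\geq1.
\]
Each $U_n$ is dense, by (F3) applied to a point where $h>n$. As $P$ is countable, Baire's theorem gives $\xi\in\bigcap_nU_n$ outside $P$. For this point, $\limsup_{y\to0^+}h(\xi+iy)=+\infty$.
\end{proof}

As noted in the introduction, this also proves Theorem~\ref{thm:perturbation}, with any value of $\delta_G$.

\subsection{Hall ray at a cusp}
We use the classical dictionary between approximation by cusps and horodisks (see for example~\cite{HS}), and give the details for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Choose horodisks as in (F2), with $B_\infty=\{\Im z>m\}$, and set
\[
	h(z):=\max\Bigl\{m,\ \sup_{g\in G}\Im(g^{-1}z)\Bigr\}.
\]
This $G$-invariant function equals $\Im(g^{-1}z)$ on $gB_\infty$, and equals $m$ outside these horodisks. It is continuous, because all the functions $\log\Im(g^{-1}z)$ are $1$-Lipschitz for $d$. By Theorem~\ref{thm:main}, every sufficiently large $L\in(m,+\infty]$ equals $\limsup_{y\to0^+}h(\xi+iy)$ for some $\xi\in\RR\setminus P$. We claim that $L_G(\xi)=2L$, which proves the Theorem.

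Let $k>2m$. The set $\{h>k/2\}$ is the union of the horodisks $g\{\Im z>k/2\}$. If $g\infty\neq\infty$, such a horodisk is the Euclidean disk of radius $1/(k\,c(g)^2)$ tangent to $\RR$ at $g\infty$. So it meets the vertical geodesic over $\xi$ exactly when~\eqref{eq:approx} holds with $\alpha=\xi$. In that case the intersection has finite hyperbolic length, since $\xi\notin P$. Conversely, a segment of finite length meets only finitely many of these horodisks, because their mutual distances are at least $2\log(k/(2m))>0$.

Therefore~\eqref{eq:approx} holds for infinitely many points $g\infty$ if and only if $h(\xi+iy)>k/2$ for arbitrarily small $y$. The latter is true when $2m<k<2L$ and false when $k>2L$. Hence $L_G(\xi)=2L$.
\end{proof}

\end{document}
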